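# A product basis and a short proof of Knop's eigenvalue theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop proved that the non-symmetric quantum Capelli polynomials (interpolation Macdonald polynomials) are joint eigenfunctions of inhomogeneous Cherednik operators. We give a self-contained proof, including the construction of the polynomials, that uses no Hecke algebra relation and no induction on the degree or the number of variables. The main new ingredient is an explicit basis of products of linear factors that is triangular on the interpolation nodes. We then deduce the identification of the top-degree terms with Macdonald polynomials and the extra vanishing theorem.

## 1. The theorem, and what is new

Let $K$ be a field, let $n\ge1$, and let $q,t\in K^\times$ satisfy

$$q^at^b\ne1\qquad\text{for all }a\ge1,\ 0\le b\le n-1. \tag{G}$$

Let $\mathcal P_{\le d}$ be the space of polynomials in $K[z_1,\dots,z_n]$ of degree at most $d$. To $\mu\in\mathbb N^n$, of *weight* $|\mu|=\sum\mu_i$, attach the *node* $\overline\mu\in(K^\times)^n$ given by

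$$\overline\mu_i=q^{\mu_i}t^{-k_i(\mu)},\qquad k_i(\mu)=\#\{j<i:\mu_j\ge\mu_i\}+\#\{j>i:\mu_j>\mu_i\}.$$

Let $s_j$ exchange coordinates $j$ and $j+1$. The divided difference $\partial_jf=(f-s_jf)/(z_j-z_{j+1})$ maps polynomials to polynomials. Put

$$H_j\;=\;ts_j+(t-1)z_j\partial_j\;=\;t-(z_j-tz_{j+1})\partial_j. \tag{1}$$

The two forms agree because $s_j=1-(z_j-z_{j+1})\partial_j$. Finally, put

$$\Delta f=f(z_n/q,z_1,\dots,z_{n-1}),\qquad \Phi=(z_n-t^{1-n})\Delta,$$

$$W_i=H_i\cdots H_{n-1}\,\Phi\,H_1\cdots H_{i-1},\qquad \Xi_i=z_i^{-1}(1+W_i).$$

**Theorem (Knop).** *For each $\lambda\in\mathbb N^n$ there is a unique $E_\lambda\in\mathcal P_{\le|\lambda|}$ in which $z^\lambda$ has coefficient $1$ and which vanishes at $\overline\mu$ whenever $|\mu|\le|\lambda|$ and $\mu\ne\lambda$. Each $\Xi_i$ preserves each $\mathcal P_{\le d}$, and*

$$\Xi_iE_\lambda=\overline\lambda_i^{\,-1}E_\lambda\qquad(1\le i\le n).$$

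The eigenvalue equation is Theorem 3.6 of [Kn], which is called the main result of that paper. The other assertions are its Theorem 2.4(a) and Lemma 3.5.

Knop assumes characteristic zero and $q^at^b\ne1$ for $a,b\ge1$, and tacitly uses the case $b=0$ as well. We show in §5 that (G) is necessary for all the $E_\lambda$ to be well defined, so no case of his theorem is lost.

### Previous work

The polynomials were introduced by Knop [Kn] and Sahi [Sa], who identified their top-degree terms. Okounkov [Ok] treated the symmetric case by $q$-integrals. Lascoux [La] organized the recursive construction of the $E_\lambda$ by Yang–Baxter graphs. Baratta [Ba] gave a second proof of Knop's extra vanishing theorem, using the eigenvalue equation together with the recursions.

The simplest proof of the Theorem known to me is Knop's own, and later accounts such as [LRW, Ba, SS, BW] refer back to the original papers for it. Knop proves that the interpolation problem is uniquely solvable and that $\Xi_i$ preserves polynomials. He then compares the two sides of the equation at the nodes.

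### What is new

I keep Knop's comparison at the nodes: Lemma 2 below is his Lemmas 2.1 and 3.1. The rest is replaced as follows.

| Task | In [Kn] | Here |
|---|---|---|
| Existence, uniqueness and normalization of $E_\lambda$ | Two inductions over the degree and the number of variables (Theorems 2.2, 2.4) | One explicit triangular matrix (Lemma 1) |
| $\Xi_i$ preserves polynomials | Reduction to $i=n$ by Hecke relations, rewriting through a Cherednik operator, then an inductive congruence (Lemma 3.5) | The substitution $z_i=0$, for every $i$ directly (Lemma 3) |
| Existence in the symmetric case | Separate inductions (Theorems 2.3, 2.4) | A consequence of the non-symmetric case |
| Extra vanishing | Stable ideals and an auxiliary product over $S_n$, for generic $q,t$ (Theorems 4.4, 4.5) | Lemma 2 read on an abacus, for all $q,t$ satisfying (G) |

Triangular bases are the classical tool of Newton interpolation, and the abacus is standard [JK]. Lemma 3 is suggested by Knop's congruence modulo $z_n$. To my knowledge the basis (2) is new, except at $t=1$, where it is the product in [Kn, Proposition 2.7]. It also gives a short proof of the existence theorem of Disveld, Koornwinder and Stokman [DKS] in type $BC$ (§5).

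The whole proof of the Theorem is in §2, and it cites no other result.

## 2. Proof of the Theorem

### The product basis

Give the cell $(i,a)$, in row $i\in\{1,\dots,n\}$ and column $a\in\mathbb N$, the *position* $na-i$. Distinct cells have distinct positions. Represent $\mu$ by one *bead* in each row $i$, at position

$$p_i(\mu)=n\mu_i-i.$$

Then $k_i(\mu)$ is the number of beads at positions above $p_i(\mu)$. Let $r_\mu(x)$ be the number of beads at positions strictly below $x$, and put

$$c_\mu(i,a)=q^a\,t^{\,1-n+r_\mu(na-i)},\qquad\text{so that}\qquad \overline\mu_i=c_\mu(i,\mu_i).$$

Define

$$N_\lambda=\prod_{i=1}^n\ \prod_{0\le a<\lambda_i}\bigl(z_i-c_\lambda(i,a)\bigr). \tag{2}$$

Write $\mu<\lambda$ if the lowest position occupied by exactly one of $\mu,\lambda$ is occupied by $\mu$. This is a total order: it is the lexicographic order on the increasing lists of bead positions.

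**Lemma 1.** *We have $N_\lambda(\overline\mu)=0$ if $\mu<\lambda$, and $N_\lambda(\overline\lambda)\ne0$.*

*Proof.* Let $\mu<\lambda$, and let $x=p_i(\mu)$ be the lowest position at which they differ. They have the same beads below $x$, and $\lambda$ has no bead at $x$. Hence the bead of $\lambda$ in row $i$ lies above $x$, and $c_\lambda(i,\mu_i)=c_\mu(i,\mu_i)=\overline\mu_i$. So $N_\lambda$ has the factor $z_i-\overline\mu_i$.

For $a<\lambda_i$ we have $\overline\lambda_i/c_\lambda(i,a)=q^{\lambda_i-a}t^b$, where $b=r_\lambda(p_i(\lambda))-r_\lambda(na-i)$ lies between $0$ and $n-1$. By (G), no factor of $N_\lambda$ vanishes at $\overline\lambda$. ∎

Since $N_\nu=z^\nu+(\text{terms of lower degree})$, the $N_\nu$ with $|\nu|\le d$ form a basis of $\mathcal P_{\le d}$. By Lemma 1, their values at the nodes of weight at most $d$ form an invertible triangular matrix. Therefore:

> **(U)** There is exactly one polynomial in $\mathcal P_{\le d}$ with arbitrarily prescribed values at the $\overline\mu$ with $|\mu|\le d$. In particular, distinct $\mu$ have distinct nodes.

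By (U), the polynomials in $\mathcal P_{\le|\lambda|}$ that satisfy the vanishing conditions for $E_\lambda$ form a line. Write a nonzero one as $\sum a_\nu N_\nu$, and take the least $\nu$ with $a_\nu\ne0$. Its value at $\overline\nu$ is $a_\nu N_\nu(\overline\nu)\neq0$, so $\nu=\lambda$. Its coefficient of $z^\lambda$ is $a_\lambda$. Hence $E_\lambda$ exists, is unique, and has the form

$$E_\lambda=N_\lambda+\sum_{\nu>\lambda,\ |\nu|\le|\lambda|}a_\nu N_\nu. \tag{3}$$

### The operators at a node

**Lemma 2.** *Let $f$ be a polynomial.*

*(a) If $(H_jf)(\overline\mu)\ne0$, then $f(\overline\mu)\ne0$ or $f(\overline{s_j\mu})\ne0$.*

*(b) If $(\Phi f)(\overline\mu)\ne0$, then $\mu_n>0$ and $f(\overline{\mu^*})\ne0$, where $\mu^*=(\mu_n-1,\mu_1,\dots,\mu_{n-1})$.*

*Proof.* (a) If $\mu_j=\mu_{j+1}$, then $\overline\mu_j=t\overline\mu_{j+1}$, and the second form in (1) gives $(H_jf)(\overline\mu)=tf(\overline\mu)$. Otherwise $s_j$ does not change the relative order of any two equal entries of $\mu$, so $\overline{s_j\mu}=s_j\overline\mu$. This node differs from $\overline\mu$, so $\overline\mu_j\ne\overline\mu_{j+1}$. Thus $(H_jf)(\overline\mu)$ is a linear combination of the two stated values.

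(b) If $\mu_n=0$, then $\overline\mu_n=t^{1-n}$, so $(\Phi f)(\overline\mu)=0$. Otherwise $\mu^*$ arises by lowering every bead by one position. This preserves the order of the beads, so $\overline{\mu^*}=(\overline\mu_n/q,\overline\mu_1,\dots,\overline\mu_{n-1})$. ∎

### The operators at a zero coordinate

**Lemma 3.** *For every polynomial $f$, the polynomial $(1+W_i)f$ is divisible by $z_i$.*

*Proof.* Let $\varepsilon_jf=f(u_1,\dots,u_{j-1},0,u_j,\dots,u_{n-1})$, where the $u$'s are indeterminates. The first form in (1) and the definition of $\Phi$ give

$$\varepsilon_jH_j=t\,\varepsilon_{j+1},\qquad \varepsilon_n\Phi=-t^{1-n}\varepsilon_1.$$

So the zero moves through the places $i,\dots,n,1,\dots,i$, and

$$\varepsilon_iW_i=t^{n-i}\,(-t^{1-n})\,t^{i-1}\,\varepsilon_i=-\varepsilon_i.\qquad ∎$$

### Conclusion

The operator $W_i$ raises degree by at most one, so by Lemma 3 the operator $\Xi_i$ preserves each $\mathcal P_{\le d}$.

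Let $d=|\lambda|$. If $(W_iE_\lambda)(\overline\mu)\ne0$, then Lemma 2, applied to each factor of $W_i$, shows that $E_\lambda$ is nonzero at a node of weight $|\mu|-1$. This forces $|\mu|>d$. For $|\mu|\le d$ we therefore have

$$(\Xi_iE_\lambda)(\overline\mu)=\overline\mu_i^{\,-1}E_\lambda(\overline\mu)=\overline\lambda_i^{\,-1}E_\lambda(\overline\mu),$$

where the last equality holds because $E_\lambda(\overline\mu)=0$ unless $\mu=\lambda$. By (U), $\Xi_iE_\lambda=\overline\lambda_i^{\,-1}E_\lambda$. This proves the Theorem. ∎

By (3) the $E_\lambda$ form a basis of the polynomial ring, so the $\Xi_i$ commute on it.

**Example.** For $n=d=2$, the order, the nodes and the product basis are as follows. Each $N_\lambda$ vanishes at all the nodes listed above it.

| $\lambda$ | $\overline\lambda$ | $N_\lambda$ |
|---|---|---|
| $(0,0)$ | $(1,t^{-1})$ | $1$ |
| $(1,0)$ | $(q,t^{-1})$ | $z_1-1$ |
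| $(2,0)$ | $(q^2,t^{-1})$ | $(z_1-1)(z_1-q)$ |
| $(0,1)$ | $(t^{-1},q)$ | $z_2-t^{-1}$ |
| $(0,2)$ | $(t^{-1},q^2)$ | $(z_2-t^{-1})(z_2-q)$ |
| $(1,1)$ | $(q,qt^{-1})$ | $(z_1-t^{-1})(z_2-t^{-1})$ |

## 3. The top-degree terms

We now deduce [Kn, Theorem 3.9]. Write $f^{\rm top}$ for the top homogeneous part of $f$. Put $\overline H_j=H_j+1-t$. The Cherednik operators, denoted $\xi_i^{-1}$ in [Kn], are

$$Y_i=\overline H_i\cdots\overline H_{n-1}\,\Delta\,H_1\cdots H_{i-1}.$$

**Corollary 4.** *$E_\lambda^{\rm top}$ is the non-symmetric Macdonald polynomial. That is, it is the unique polynomial $F$ in which $z^\lambda$ has coefficient $1$ and which satisfies $Y_iF=\overline\lambda_i^{\,-1}F$ for all $i$.*

*Proof.* From $\partial_j(z_{j+1}f)=z_j\partial_jf-f$ we get $H_j(z_{j+1}f)=z_j\overline H_jf$. So the degree-raising part of $W_i$ is

$$H_i\cdots H_{n-1}\,z_n\Delta\,H_1\cdots H_{i-1}=z_iY_i.$$

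Taking the terms of degree $|\lambda|+1$ in $(1+W_i)E_\lambda=\overline\lambda_i^{\,-1}z_iE_\lambda$ gives the eigenvalue equation. By (3) the $E_\lambda^{\rm top}$ form a basis of the polynomial ring. Their joint eigenvalues are distinct, which gives uniqueness. ∎

For the symmetric case, recall the following from [Ma, VI.3–4]. Over $\mathbb Q(q,t)$, the Macdonald polynomial of a partition $\lambda$ is the unique symmetric polynomial in which $z^\lambda$ has coefficient $1$ and on which

$$D(q,t)=\sum_{m=1}^n\ \prod_{j\ne m}\frac{tz_m-z_j}{z_m-z_j}\;T_{q,m}$$

acts by $\sum_iq^{\lambda_i}t^{n-i}$. Here $T_{q,m}$ replaces $z_m$ by $qz_m$. This polynomial is unchanged by $(q,t)\mapsto(q^{-1},t^{-1})$. For other parameters it is defined by specialization.

**Corollary 5.** *For each partition $\lambda\in\mathbb N^n$ there is a unique symmetric $P_\lambda\in\mathcal P_{\le|\lambda|}$ in which $z^\lambda$ has coefficient $1$ and which vanishes at $\overline\mu$ for all partitions $\mu\ne\lambda$ with $|\mu|\le|\lambda|$. Its top part is the Macdonald polynomial of $\lambda$.*

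*Proof.* The node of $\mu$ is a rearrangement of the node of the partition obtained by sorting $\mu$. By (U), a symmetric element of $\mathcal P_{\le d}$ is therefore determined by its values at the nodes of partitions of weight at most $d$. Counting dimensions shows that these values are arbitrary.

Let $R$ be the symmetric polynomial that satisfies the stated degree and vanishing conditions and has $R(\overline\lambda)=1$. By (U),

$$R=\sum_{\mu\in S_n\lambda}E_\mu/E_\mu(\overline\mu).$$

Let $\kappa$ be the least element of the orbit $S_n\lambda$. By (3), the coefficient of $z^\kappa$ in $R$, and hence that of $z^\lambda$, is $1/E_\kappa(\overline\kappa)$. So $P_\lambda=E_\kappa(\overline\kappa)R$ exists and is unique.

For each $d$, the $P_\lambda$ with $|\lambda|\le d$ form a basis of the symmetric part of $\mathcal P_{\le d}$. So the $P_\lambda^{\rm top}$ form a basis of the symmetric polynomials. By Corollary 4, $Y=\sum_iY_i$ acts on $P_\lambda^{\rm top}$ by $\sum_iq^{-\lambda_i}t^{i-1}$. In particular, $Y$ preserves symmetric polynomials.

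Next we check the standard fact that $Y=t^{n-1}D(q^{-1},t^{-1})$ on symmetric polynomials. Put $T_m=T_{q^{-1},m}$. For symmetric $f$,

$$Y_if=t^{i-1}\overline H_i\cdots\overline H_{n-1}T_nf,\qquad \overline H_j=\frac{(t-1)z_{j+1}}{z_j-z_{j+1}}+\frac{z_j-tz_{j+1}}{z_j-z_{j+1}}\,s_j.$$

Expanding gives $Yf=\sum_mB_mT_mf$, with rational functions $B_m$ independent of $f$. The term $T_1f$ arises only for $i=1$, by taking $s_j$ in every factor. Hence

$$B_1=\prod_{j>1}\frac{z_1-tz_j}{z_1-z_j}.$$

The $T_m$ are distinct ring homomorphisms on the symmetric polynomials, so they are linearly independent over $K(z_1,\dots,z_n)$ by Dedekind's lemma. Since $Yf$ is always symmetric, it follows that $wB_1=B_{w(1)}$ for $w\in S_n$. This proves the fact, and with it the corollary over $\mathbb Q(q,t)$.

Finally, the diagonal entries in Lemma 1 are units in the ring obtained from $\mathbb Z[q^{\pm1},t^{\pm1}]$ by inverting the elements $1-q^at^b$ with $a,b$ as in (G). So $E_\mu$ and $P_\lambda$ are defined over this ring, and their construction commutes with every specialization satisfying (G). ∎

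## 4. Extra vanishing

Knop writes $\lambda\preceq\mu$ if there is a permutation $\pi$ such that $\lambda_i<\mu_{\pi(i)}$ when $i<\pi(i)$, and $\lambda_i\le\mu_{\pi(i)}$ when $i\ge\pi(i)$. Since $|i-\pi(i)|<n$, this says exactly that

$$p_i(\lambda)\le p_{\pi(i)}(\mu)\quad\text{for all }i.$$

Thus the beads of $\lambda$ can be matched with weakly higher beads of $\mu$. In this form the relation is plainly transitive.

**Corollary 6** ([Kn, Theorem 4.5]). *If $E_\lambda(\overline\mu)\ne0$, then $\lambda\preceq\mu$.*

*Proof.* We use induction on $|\mu|$, and may assume $\mu\ne\lambda$. Choose $i$ with $\overline\mu_i\ne\overline\lambda_i$. By the Theorem,

$$(W_iE_\lambda)(\overline\mu)=(\overline\mu_i/\overline\lambda_i-1)\,E_\lambda(\overline\mu)\ne0.$$

By Lemma 2, $E_\lambda(\overline\nu)\ne0$ for some $\nu\in\mathbb N^n$ obtained from $\mu$ by applying:

1. some of the swaps $s_i,\dots,s_{n-1}$, in this order;
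2. the rotation $*$;
3. some of the swaps $s_1,\dots,s_{i-1}$, in this order.

The rotation lowers every bead by one position. The swap $s_j$ lowers by one the bead that moves to row $j+1$, and raises by one the bead that moves to row $j$.

A bead raised by $s_j$ takes part in no later swap. Indeed, later swaps in the same stage involve only rows with index greater than $j$. If the bead was raised in stage 1, the rotation carries it to row $j+1>i$, which stage 3 does not touch.

So every bead is raised at most once and lowered at least once, whence $\nu\preceq\mu$. Since $|\nu|=|\mu|-1$, induction gives $\lambda\preceq\nu$. ∎

## 5. Further uses of the product basis

**Condition (G) is necessary.** Suppose that $q^at^b=1$ with $a\ge1$ and $0\le b\le n-1$. For $\lambda=(0^b,a,0^{n-1-b})$, the factor $z_{b+1}-t^{-b}$ of $N_\lambda$ vanishes at $\overline\lambda$. The first assertion of Lemma 1 does not use (G), so the evaluation matrix in degree $a$ is triangular and singular. Hence some nonzero $f\in\mathcal P_{\le a}$ vanishes at all nodes of weight at most $a$.

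If $n=1$, adding $f$ does not affect the conditions that define $E_{(a+1)}$. If $n\ge2$, then $\Phi f$ is nonzero and does not contain $z_1^{a+1}$. It vanishes at all nodes of weight at most $a+1$ by Lemma 2(b), which does not use (G) either. In both cases the defining conditions fail to determine $E_{(a+1,0,\dots,0)}$.

**The hook product.** Equation (3) and Lemma 1 give $E_\lambda(\overline\lambda)=N_\lambda(\overline\lambda)$. In the proof of Lemma 1, the numbers $\lambda_i-a-1$ and $b$ are the arm and leg lengths of the box $(i,a+1)$, as defined in [Kn, §5]. So $E_\lambda(\overline\lambda)$ is a Laurent monomial in $q,t$ times

$$\prod_{s\in\lambda}\bigl(q^{\mathrm{arm}(s)+1}t^{\mathrm{leg}(s)}-1\bigr).$$

This recovers the known evaluation (see [LRW, §4]).

**Type $BC$.** The existence and uniqueness assertion of [DKS, Theorem 1] is proved there by an elaborate induction. The argument of Lemma 1 gives it directly.

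Let $q\in\mathbb C^\times$ not be a root of unity. Let $\tau_1,\dots,\tau_n\in\mathbb C^\times$ satisfy $\tau_i\tau_j\notin q^{\mathbb Z}$ and $\tau_i/\tau_j\notin q^{\mathbb Z\setminus\{0\}}$ for all $i,j$. For $a\in\mathbb Z$, with $\operatorname{sgn}0=1$, give the cell $(i,a)$ the position

$$p(i,a)=(2n+1)|a|+\operatorname{sgn}(a)\,(n+1-i).$$

Represent $\alpha\in\mathbb Z^n$ by beads at the cells $(i,\alpha_i)$, and define $r_\alpha$ and $<$ as before. For $p(i,a)\le p(i,\alpha_i)$ put

$$c_\alpha(i,a)=\bigl(q^{|a|}\,\tau_{\,n-r_\alpha(p(i,a))}\bigr)^{\operatorname{sgn}a}.$$

By the description in [DKS, §2], the nodes of that paper are $\overline\alpha_i=c_\alpha(i,\alpha_i)$. Define

$$N_\alpha=\prod_{i=1}^n z_i^{-|\alpha_i|}\prod_{a:\ p(i,a)<p(i,\alpha_i)}\bigl(z_i-c_\alpha(i,a)\bigr).$$

The first paragraph of the proof of Lemma 1 shows that $N_\alpha(\overline\beta)=0$ for $\beta<\alpha$. The conditions on $q$ and $\tau$ give $N_\alpha(\overline\alpha)\ne0$. Row $i$ contributes at most $2|\alpha_i|$ linear factors, so every monomial $z^\gamma$ in $N_\alpha$ has $|\gamma_i|\le|\alpha_i|$ for all $i$.

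Hence evaluation at the nodes with $\sum|\alpha_i|\le d$ is surjective on the span of the $z^\gamma$ with $\sum|\gamma_i|\le d$. By counting dimensions it is bijective, which is the assertion.
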